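# A short proof of the Borel presentation for the formal affine Demazure algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Calmès, Zainoulline and Zhong proved that the dual of the formal affine Demazure algebra is $S\otimes_{S^W}S$ exactly when the characteristic map is surjective, provided that twice the torsion index is not a zero divisor. We give a short proof that includes the basis theorem and the construction of the coproduct. It rests on one determinant, the Leibniz rule, and the uniqueness of the solution of a linear system. It also weakens the hypotheses.

## 1. The theorem

### Setting

Let $\Sigma\subset\Lambda$ be a reduced semisimple root datum with root lattice $\Lambda_r$ and Weyl group $W$. Fix simple roots. Let $\ell$ be the length function, $w_0$ the longest element, and $N=\ell(w_0)$. Let $F$ be a one-dimensional commutative formal group law over a commutative ring $R$. *Regular* means not a zero divisor.

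The formal group algebra $S=R[[\Lambda]]_F$ of [CPZ, §2] has topological generators $x_\lambda$ ($\lambda\in\Lambda$), with $x_0=0$ and $x_{\lambda+\mu}=F(x_\lambda,x_\mu)$. Concretely, it is the power series ring $R[[x_{\lambda_1},\dots,x_{\lambda_n}]]$ for any basis $\lambda_1,\dots,\lambda_n$ of $\Lambda$. The group $W$ acts by $w(x_\lambda)=x_{w\lambda}$. Let $\epsilon:S\to R$ be the constant term and $I=\ker\epsilon$.

As in [CZZ], we assume throughout that **$x_\alpha$ is regular for every root $\alpha$**. This holds if $\alpha$ is primitive in $\Lambda$, since $x_\alpha$ can then be taken as a variable. It holds for all roots if $2$ is regular in $R$. Indeed, $\alpha^\vee(\alpha)=2$ forces a non-primitive root to be $2\lambda$ with $\lambda$ primitive, and then $x_\alpha=x_\lambda(2+\cdots)$. Here and below we use that a power series with regular constant term is regular, as one sees from terms of lowest degree.

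Put $Q=S[x_\alpha^{-1}:\alpha\in\Sigma]\supset S$. The twisted group algebra $Q_W=\bigoplus_{w}Q\delta_w$ has product $(q\delta_v)(q'\delta_w)=q\,v(q')\delta_{vw}$, and it acts on $Q$ by $(q\delta_w)(a)=q\,w(a)$. The *formal affine Demazure algebra* $D=\mathbf D_F$ of [HMSZ] is the subring of $Q_W$ generated by $S$ and the elements
$$X_\alpha=x_\alpha^{-1}(1-\delta_{s_\alpha}),\qquad \alpha\in\Sigma .$$
For each $w\in W$ fix a reduced word, and let $X_w$ be the corresponding product of the $X_\alpha$.

Tensor products and duals of $Q_W$ and $D$ always refer to the left module structures. The Kostant–Kumar coproduct is
$$\triangle:Q_W\to Q_W\otimes_QQ_W,\qquad \triangle(q\delta_w)=q\delta_w\otimes\delta_w .$$
It is coassociative and cocommutative, with counit $d\mapsto d(1)$. Writing $\triangle d=\sum d'\otimes d''$, we have
$$d(ab)=\sum d'(a)\,d''(b)\qquad(a,b\in S).\tag{1}$$
Each of these properties is immediate for $d=q\delta_w$.

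Finally, put
$$D^\star=\operatorname{Hom}_S(D,S),\qquad \bar D=D/ID,\qquad \bar D^*=\operatorname{Hom}_R(\bar D,R).$$

### The two classical inputs

Beyond elementary facts about Weyl groups, we use only the following.

**Divided differences** [De, §§4–5]. On the polynomial ring $\operatorname{Sym}_{\mathbb Z}\Lambda$, put $\partial_\alpha=(1-s_\alpha)/\alpha$. The product $\partial_w$ along a reduced word for $w$ depends only on $w$, and
$$\partial_v\partial_w=\begin{cases}\partial_{vw}&\text{if }\ell(vw)=\ell(v)+\ell(w),\\0&\text{otherwise.}\end{cases}\tag{2}$$
The subgroup $\partial_{w_0}(\operatorname{Sym}^N\Lambda)$ of $\mathbb Z$ is nonzero. Its positive generator is, by definition, the *torsion index* $\mathfrak t$.

**Lazard's theorem** [La]. The coefficient ring $\mathbb L$ of the universal formal group law is a polynomial ring over $\mathbb Z$, so it is torsion-free. Under the hypotheses of [CZZ] this input can be avoided (Remark 1).

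### Statement

**Theorem.**

**(a)** *The ring $D$ preserves $S$, it is a free left $S$-module with basis $(X_w)_{w\in W}$, and $\triangle$ restricts to $D\to D\otimes_SD$. Hence $D^\star$ and $\bar D^*$ are commutative algebras over $S$ and $R$ respectively. The following maps are algebra homomorphisms:*
$$\begin{aligned}
c_S&:S\to D^\star, & c_S(a)(d)&=d(a),\\
c_R&:S\to \bar D^*, & c_R(a)(\bar d)&=\epsilon(d(a)),\\
\rho_S&:S\otimes_{S^W}S\to D^\star, & \rho_S(b\otimes a)&=b\,c_S(a),\\
\rho_R&:R\otimes_{S^W}S\to \bar D^*, & \rho_R(r\otimes a)&=r\,c_R(a).
\end{aligned}$$

**(b)** *The following conditions are equivalent, and they hold if $\mathfrak t$ is invertible in $R$:*

- (i) *$\rho_S$ is an isomorphism;*
- (ii) *$\rho_R$ is an isomorphism;*
- (iii) *$c_R$ is surjective.*

**(c)** *Let $\mathcal D$ be the image of $D$ in $\operatorname{End}_R(S)$, and let $\epsilon\mathcal D=\{\epsilon\circ d:d\in\mathcal D\}$. If $\mathfrak t$ is regular in $R$, the natural maps $D\to\mathcal D$ and $\bar D\to\epsilon\mathcal D$ are bijective. The resulting coproducts on $\mathcal D$ and $\epsilon\mathcal D$ are the unique ones satisfying (1).*

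In [CZZ] the coproducts on $\mathcal D$ and $\epsilon\mathcal D$ are defined by (1). So when $2\mathfrak t$ is regular, (b) and (c) give their main result [CZZ, Thm. 11.4] in full. In particular, $S\otimes_{S^W}S\cong\mathbf D_F^\star$ when $\mathfrak t$ is invertible and $2$ is regular, which is the theorem of their introduction.

### Previous work

Kostant and Kumar treated ordinary cohomology and $K$-theory [KK1, KK2], following Demazure [De]. Calmès, Petrov and Zainoulline [CPZ] proved (ii) and (iii) for arbitrary $F$, with $\mathfrak t$ invertible and $2$ regular. Kiritchenko and Krishna [KiKr] proved the geometric analogue of (i) for cobordism with $\mathfrak t$ inverted.

The best previous result that I know is [CZZ, Thm. 11.4], and I know no other proof of it. Its geometric form [CZZ2, Thm. 10.2] also assumes that $2\mathfrak t$ is regular. A second proof of the basis theorem, by general position arguments over domains of characteristic zero, appears in [CZZ3]. The notes [RZ] give an exposition of the additive and connective cases. The recent paper [Ga] takes the basis and the coproduct from [CZZ].

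### What is new

The main contribution is the proof. It shortens the argument of [CZZ] in three places.

1. **The basis.** Denominators are removed by observing that one determinant stays regular modulo $x_\alpha$. This treats all products of the $X_\alpha$ at once. It replaces the analysis of Dynkin types, the cartesian squares of localizations, the Bruhat order and the exchange-property induction of [CZZ, §§2–3, 5–7].
2. **The coproduct.** We regard $Q_W\otimes_QQ_W$ as a module instead of making it a ring. One Leibniz identity then replaces the auxiliary products and explicit expansions of [CZZ, §§8–10].
3. **The isomorphism.** We lift a dual basis directly. This avoids the special element of [CZZ, Lemma 11.5] and the length filtration needed to use it.

We use no result of [CZZ]. We also use none of the structure theorems it imports from [CPZ]: the bases of $\mathcal D$ and $\epsilon\mathcal D$, the surjectivity of $c_R$, and the freeness of $S$ over $S^W$. As a by-product, the equivalence in (b) needs no assumption on $2$ or $\mathfrak t$ beyond the regularity of the $x_\alpha$.

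Several ideas are borrowed. The triangular matrix of Lemma 3 comes from [De] and [CPZ, Prop. 6.6]. Testing operators against it, and specializing from the Lazard ring, appear in [CZZ, §§6–7]. The uniqueness argument of §4 is the usual one of Galois descent; compare [St] and [CPZ, Thm. 6.7].

## 2. One determinant

**Lemma 1.** *The $X_w$ form a left $Q$-basis of $Q_W$.*

*Proof.* Expanding the product shows that $X_w$ is a unit of $Q$ times $\delta_w$, plus a $Q$-combination of elements $\delta_v$ with $\ell(v)<\ell(w)$. ∎

Since $x_{\lambda+\mu}\equiv x_\lambda+x_\mu \pmod{I^2}$, the graded ring $\operatorname{gr}S=\bigoplus_k I^k/I^{k+1}$ is $R\otimes\operatorname{Sym}\Lambda$, compatibly with $W$.

**Lemma 2.** *The operator $X_\alpha$ preserves $S$, maps $I^{k+1}$ into $I^k$, and induces $1\otimes\partial_\alpha$ on $\operatorname{gr}S$. In particular, $D$ preserves $S$.*

*Proof.* Let $\lambda\in\Lambda$ and $m=\alpha^\vee(\lambda)$. The series $x-F(x,(-m)\cdot_F y)$ vanishes at $y=0$ and has linear part $my$. So it equals $y\,h(x,y)$ with $h(0,0)=m$. Substituting $x=x_\lambda$ and $y=x_\alpha$ gives
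$$X_\alpha(x_\lambda)=h(x_\lambda,x_\alpha)\in\alpha^\vee(\lambda)+I.$$
For any power series $f$, the difference $f(x_1,\dots,x_n)-f(y_1,\dots,y_n)$ lies in the ideal generated by the $x_i-y_i$. Substituting $x_i=x_{\lambda_i}$ and $y_i=s_\alpha(x_{\lambda_i})$ gives $f-s_\alpha f\in x_\alpha S$. Thus $X_\alpha(S)\subset S$.

The Leibniz rule
$$X_\alpha(ab)=X_\alpha(a)\,b+s_\alpha(a)\,X_\alpha(b)$$
now gives $X_\alpha(I^{k+1})\subset I^k$ by induction. The induced operator on $\operatorname{gr}S$ and the operator $1\otimes\partial_\alpha$ are both $R$-linear, obey this rule, and send $\lambda$ to $\alpha^\vee(\lambda)$. So they are equal. ∎

**Lemma 3.** *There are elements $u_w\in S$ such that the determinant $g$ of the matrix $M=(X_v(u_w))_{v,w\in W}$ has constant term $\mathfrak t^{|W|}$. For any $d=\sum_v q_vX_v\in Q_W$ and any ideal $J\subseteq S$,*
$$d(S)\subset J\quad\Longrightarrow\quad g\,q_v\in J\ \text{ for all }v.\tag{3}$$

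*Proof.* Choose $p\in\operatorname{Sym}^N\Lambda$ with $\partial_{w_0}p=\mathfrak t$. The polynomial $\partial_{w^{-1}w_0}p$ has degree $\ell(w)$. Let $u_w\in I^{\ell(w)}$ lift its image in $\operatorname{gr}S$.

If $\ell(v)<\ell(w)$, Lemma 2 gives $\epsilon(X_v(u_w))=0$. If $\ell(v)=\ell(w)$, it gives
$$\epsilon(X_v(u_w))=\partial_v\partial_{w^{-1}w_0}\,p .$$
By (2) this vanishes unless $\ell(vw^{-1}w_0)=N$, that is, unless $v=w$. In that case it equals $\mathfrak t$. So, with $W$ ordered by length, $\epsilon(M)$ is triangular with all diagonal entries $\mathfrak t$.

For (3), the row vector $(q_v)M=(d(u_w))$ has entries in $J$. Multiply it by the adjugate of $M$. ∎

We will use (3) with $J=S$, $J=I$ and $J=0$.

## 3. Proof of (a)

### The basis

By Lemma 1, it suffices to show that the $X_w$ span $D$ over $S$. Let $d=\sum q_vX_v\in D$. Since $d(S)\subset S$, (3) gives $gq_v\in S$. If $\mathfrak t$ is invertible, then $g$ is a unit and we are done. In general there are two steps.

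*Step 1. Suppose that $\mathfrak t$ is regular and every root is primitive in $\Lambda$.* For each root $\alpha$, the quotient $S/x_\alpha S$ is a power series ring over $R$. The image of $g$ in it has regular constant term, so it is regular.

Write $q_v=a/(x_{\beta_1}\cdots x_{\beta_k})$ with $a\in S$, $\beta_i\in\Sigma$ and $k$ minimal. If $k>0$, then $gq_v\in S$ gives $ga\in x_{\beta_1}S$. Hence $a\in x_{\beta_1}S$, contradicting minimality. So $q_v\in S$.

*Step 2. The general case.* Every root is conjugate to a simple root, so it is primitive in $\Lambda_r$. Since $\mathbb L$ is torsion-free, Step 1 applies to the universal formal group law and the lattice $\Lambda_r$.

The classifying map $\mathbb L\to R$ and the rule $x_\lambda\mapsto x_\lambda$ give a $W$-equivariant homomorphism $\mathbb L[[\Lambda_r]]\to S$. It extends to the twisted group algebras and sends $X_\alpha$ to $X_\alpha$. Therefore every product of elements $X_\alpha$ in $D$ lies in $\sum_w SX_w$. These products span $D$ as a left $S$-module, because
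$$X_\alpha\, a=s_\alpha(a)\,X_\alpha+X_\alpha(a)\qquad(a\in S).$$

### The coproduct

Put $T=Q_W\otimes_QQ_W$. By the basis theorem, $D\otimes_SD$ embeds in $T$ as the $S$-span of the $Q$-basis $X_v\otimes X_w$.

Left multiplication by $\delta_w$ is $w$-semilinear on $Q_W$. So $T$ is a left $Q_W$-module under
$$(q\delta_w)\cdot(y\otimes z)=q\,\delta_wy\otimes\delta_wz,$$
and $\triangle d=d\cdot(1\otimes1)$. In this module,
$$X_\alpha\cdot(y\otimes z)=x_\alpha^{-1}\bigl(y\otimes z-\delta_{s_\alpha}y\otimes\delta_{s_\alpha}z\bigr)=X_\alpha y\otimes z+\delta_{s_\alpha}y\otimes X_\alpha z .$$
Since $\delta_{s_\alpha}=1-x_\alpha X_\alpha\in D$, the subset $D\otimes_SD$ is stable under $S$ and all $X_\alpha$, hence under $D$. It contains $1\otimes1$, so $\triangle(D)\subset D\otimes_SD$.

The coalgebra axioms are inherited from $Q_W$ and pass to $\bar D=R\otimes_SD$. Dualizing gives the algebras $D^\star$ and $\bar D^*$.

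Formula (1) says that $c_S$ and $c_R$ are multiplicative. They send $1$ to the counit, which is the unit of the dual. Every element of $Q_W$ acts $S^W$-linearly, so $\rho_S$ and $\rho_R$ are well-defined algebra homomorphisms. ∎

## 4. Proof of (b)

**(i) ⇒ (ii).** Since $D$ is free of finite rank, $\bar D^*=R\otimes_SD^\star$ and $\rho_R=R\otimes_S\rho_S$.

**(ii) ⇒ (iii).** The maps $\rho_R$ and $c_R$ have the same image.

**(iii) ⇒ (i).** Choose $b_w\in S$ such that the $c_R(b_w)$ form the basis dual to $(\bar X_w)$. The matrix $(X_v(b_w))$ is the identity modulo $I$, so it is invertible over $S$. Hence the $c_S(b_w)$ form an $S$-basis of $D^\star$.

Let $a\in S$. There is a unique family $a_w\in S$ with $c_S(a)=\sum_w a_w\,c_S(b_w)$. This equation says that the $Q$-linear form
$$d\longmapsto d(a)-\sum_w a_w\,d(b_w)$$
on $Q_W$ vanishes on the basis $(X_v)$. Equivalently, it vanishes on the basis $(\delta_v)$. So $(a_w)$ is the unique solution in $S$ of the system
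$$v(a)=\sum_w a_w\,v(b_w)\qquad(v\in W).\tag{4}$$
Applying $\sigma\in W$ to (4) shows that $(\sigma(a_w))$ is also a solution. Therefore $a_w\in S^W$. The equation for $v=1$ now gives
$$1\otimes a=\sum_w a_w\otimes b_w\quad\text{in } S\otimes_{S^W}S .$$
Thus the elements $1\otimes b_w$ generate the left $S$-module $S\otimes_{S^W}S$. The map $\rho_S$ sends this generating family to a basis, so it is an isomorphism.

Finally, suppose that $\mathfrak t$ is invertible. Then $\epsilon(M)$ is invertible by Lemma 3. Its columns are the coordinates of the $c_R(u_w)$, so (iii) holds. ∎

## 5. Proof of (c)

Let $\mathfrak t$ be regular, and let $J$ be $0$ or $I$. Then $g$ is regular in $S/J$. So for $d=\sum q_vX_v\in D$, (3) gives
$$d(S)\subset J\iff q_v\in J\text{ for all }v.\tag{5}$$
Hence the surjections $D\to\mathcal D$ and $D\to\epsilon\mathcal D$ have kernels $0$ and $ID$.

The transported coproducts satisfy (1). For uniqueness, suppose that $q_{vw}\in S$ and
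$$\sum_{v,w}q_{vw}X_v(a)X_w(b)\in J\quad\text{for all }a,b\in S.$$
Applying (5) in the variable $a$, and then in the variable $b$, gives $q_{vw}\in J$. So (1) determines both coproducts. This completes the proof of the theorem. ∎

## 6. Remarks

**1. Avoiding Lazard's theorem.** Suppose, as in [CZZ], that $2\mathfrak t$ is regular. Let $2^k$ be the largest power of $2$ dividing $|\Lambda/\Lambda_r|$, and put $\Lambda_0=\Lambda_r+2^k\Lambda$. Then $\Lambda_0/\Lambda_r$ has odd order.

Every root is primitive in $\Lambda_0$, because $\alpha=2\lambda$ with $\lambda\in\Lambda_0$ would force $\lambda\in\Lambda_r$. The torsion index of $\Lambda_0$ divides $2^{kN}\mathfrak t$, because $2^{kN}p\in\operatorname{Sym}^N\Lambda_0$. So Step 1 of §3 applies to $R[[\Lambda_0]]_F$, and this ring can replace $\mathbb L[[\Lambda_r]]$ in Step 2. The theorem of [CZZ] therefore needs only the classical facts on divided differences.

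**2. Invariants.** Under the conditions of (b), the $b_w$ form a basis of $S$ over $S^W$. They span by §4, and any $S^W$-linear relation among them solves (4) for $a=0$. Also, (ii) says that $\ker c_R$ is generated by $I\cap S^W$. This recovers the main theorem of [CPZ].

**3. The hypothesis in (c) is needed.** Take type $A_1$ with $\Lambda=\mathbb Z\alpha$, so that $\mathfrak t=2$. Let $R=\mathbb F_2$ and $F=x+y+xy$. Then $X_\alpha(x_\alpha)=x_\alpha/(1+x_\alpha)$, and Lemma 2 gives $X_\alpha(S)\subset I$.

Evaluating at $1$ and $x_\alpha$ shows that $D\cong\mathcal D$. However, $\epsilon\mathcal D=R\epsilon$, so $S\to(\epsilon\mathcal D)^*$ is surjective. The map $\rho_S$ is not surjective, since every element of its image sends $X_\alpha$ into $I$. Thus, when $\mathfrak t$ is a zero divisor, the equivalence in (b) can fail if $\bar D$ is replaced by $\epsilon\mathcal D$.
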